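\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Sch}{\mathcal S}
\newcommand{\CT}{C_c^\infty}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Fibre integration on wonderful varieties]{Fibre integration on wonderful varieties.\\
A short construction of global characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

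\begin{abstract}
Let $X$ be the set of real points of a strict wonderful variety, acted on by the split real form
of the underlying reductive group, and let $E\to X$ be an equivariant vector bundle.
Cupit-Foutou, Parthasarathy and Ramacher attached a distribution character to the representation
on the smooth sections of $E$. We give a short proof of their theorem, in which symbol estimates
are replaced by integration along the fibres of a submersion. The fixed point formula on
transversal elements then follows by a change of variables. Contrary to a corollary in their
paper, only the fixed points in open orbits contribute. We construct the boundary terms which
complete the character to an extension of the flat trace.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let a Lie group act on a vector bundle over a compact manifold, and let $\pi$ be its
representation on smooth sections. If the action on the base is transitive, the operators
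$\pi(f)=\int f(g)\pi(g)\,dg$ attached to test functions have smooth kernels, and
$f\mapsto\Tr\pi(f)$ is a distribution on the group. Atiyah and Bott \cite{AB} computed this
distribution, at elements with only simple fixed points, as a sum over those points.

Suppose now that the manifold is the real locus $X$ of a strict wonderful variety, and that the
group is the identity component $G_0$ of the split real form. Write $E$ for the bundle. The kernel
of $\pi(f)$ is then singular where the diagonal meets the boundary divisors. Cupit-Foutou,
Parthasarathy and Ramacher \cite{CPR} insert a complex power of the local equations of these
divisors into the trace integral, and so obtain a function $\Tr_\zeta\pi(f)$ for each $f$ in the
Casselman--Wallach space $\Sch(G_0)$. Their main result \cite[Proposition 4 and Theorem 4]{CPR}
says that this function is meromorphic, with poles at most at $-1,-3,\dots$, and that its constant
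Laurent coefficient at $\zeta=-1$ defines a distribution
\[
\Theta_\pi:\CT(G_0)\ni f\longmapsto \Tr_{reg}\pi(f),
\]
the \emph{global character} of $\pi$. We give a new proof of this result in its full generality
(Theorem \ref{thm:main}). We also recover the description of $\pi(f)$ as a totally characteristic
operator and the fixed point formula for $\Tr_\zeta\pi(f)$ found in \cite[Theorems 3 and 5]{CPR}
(Corollary \ref{cor:b} and Theorem \ref{thm:fix}).

The idea is as follows. The local structure theorem provides charts with coordinates
$y=(p,z)\in\R^s\times\R^r$ in which the divisors are $\{z_j=0\}$. The map
\[
\Psi(g,y)=\Big(y,\ p(g^{-1}y),\ \frac{z_1(g^{-1}y)}{z_1(y)},\dots,\frac{z_r(g^{-1}y)}{z_r(y)}\Big)
\]
is smooth across the divisors, and an equivariance property shows that it is a submersion
(Lemma \ref{lem:sub}). Written in the variables of the target, the kernel of $\pi(f)$ is the
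push-forward under $\Psi$ of a smooth multiple of $f(g)\,dg\,dy$. For $f\in\CT(G_0)$ it is
therefore a test function, and the existence of $\Theta_\pi$ reduces to the continuation of
$|x|^\zeta$ on the real line. One growth lemma extends this to $\Sch(G_0)$
(Theorem \ref{thm:kernel}). We need neither the integral transform and the symbol estimates of
\cite{CPR}, nor the decomposition $G_0=KM_0A_0N$ and the passage through toric and parabolic
cases. No oscillatory integral enters the construction of the character or its evaluation.

One statement of \cite{CPR} has to be corrected. Put $\Phi_g(x)=g^{-1}x$, and let $G_0(X)$ be the
set of $g$ for which all fixed points of $\Phi_g$ are simple. According to
\cite[Corollary 2]{CPR}, which is also quoted in the introduction there, $\Theta_\pi$ agrees on
$G_0(X)$ with the flat trace
\[
\Tr^\flat\pi(g)=\sum_{x\in\Fix(X,g)}\frac{\tr(g:E_x\to E_x)}{|\det(1-d\Phi_g(x))|}.
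\]
This is false already for the projective plane (Remark \ref{rem:example}). The character is
indeed a smooth function on $G_0(X)$ given by such a sum, but the sum runs only over the fixed
points in the open orbits. Our construction yields, with no further work, one distribution for
each boundary stratum. Adding these to $\Theta_\pi$ gives a distribution on all of $G_0$ for which
the formula of \cite{CPR} holds as printed (Corollary \ref{cor:fix}).

Apart from standard analysis, our only input is the real local structure theorem of Akhiezer and
Cupit-Foutou \cite{ACF}, but several ideas have earlier sources. The method of \cite{CPR} goes back
to Ramacher \cite{R} and Parthasarathy and Ramacher \cite{PR}. The components of $\Psi$ occur in
the phase functions of \cite{PR,CPR}, and Lemma \ref{lem:sub} is a geometric counterpart of
\cite[Lemma 1]{CPR}. The underlying property of the action is known as log homogeneity
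\cite{Brion} or b-transitivity \cite{ADMV}. The use of quotients of boundary coordinates is due to
Melrose \cite{Melrose}. For the Oshima compactification, a global version of $\Psi$ is the
morphism from the action groupoid to the b-groupoid studied by Bradd, Higson and Yuncken
\cite{BHY}. The treatment of characters by pull-back and push-forward follows Guillemin and
Sternberg \cite[Chapter VI]{GuS}. Finally, Theorem \ref{thm:kernel} is analogous to the fact that
Nash submersions preserve Schwartz measures \cite[Theorem B.2.4]{AG}.

\section{Wonderful varieties}\label{sec:wond}

We keep the notation of \cite{CPR}. Thus $\mathbf G$ is a connected reductive group over $\C$, the
involution $\sigma$ defines its split real form $G$, and $\mathbf X$ is a wonderful
$\mathbf G$-variety of rank $r$. This means that $\mathbf X$ is smooth and projective, that it has
an open orbit with complement a union of smooth prime divisors $\mathbf X_1,\dots,\mathbf X_r$
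crossing normally, and that the orbit closures are the partial intersections of these divisors. We
assume that $\mathbf X$ is strict, that is, all stabilizers are self-normalizing. By \cite{ACF} it
then has a unique $\sigma$-equivariant real structure, whose real locus $X$ is a compact
$G$-manifold. The sets $X_j=X\cap\mathbf X_j$ are $G$-stable.

\begin{theorem}[{\cite{BLV}, \cite[Section 5 and Appendix]{ACF}}]\label{thm:local}
There are a parabolic subgroup of $\mathbf G$ with unipotent radical $\mathbf P^u$, a split
maximal torus $\mathbf T$ in this subgroup, and a $\mathbf T$-stable subvariety
$\mathbf Z\subset\mathbf X$ meeting the closed orbit, all defined over $\R$, with the following
properties. Their sets of real points are denoted by $P^u$, $T$, $Z$.
\begin{enumerate}
\item The action map $\mathbf P^u\times\mathbf Z\to\mathbf X$ is an open immersion. It identifies
$P^u\times Z$ with the set $U_e$ of real points of its image.
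\item There is an isomorphism $\mathbf Z\simeq\C^r$ over $\R$ under which $\mathbf T$ acts on the
coordinates through linearly independent characters $\gamma_1,\dots,\gamma_r$, the spherical roots.
\item Every $G_0$-orbit in $X$ meets $Z$.
\end{enumerate}
\end{theorem}

Identify $P^u$ with $\R^s$ and put $n=s+r$. We obtain coordinates $y=(p,z)$ on $U_e\simeq\R^n$.
The only prime divisors of $\mathbf P^u\times\mathbf Z$ stable under $\mathbf P^u\mathbf T$ are
the $r$ divisors $\{z_j=0\}$. Each $\mathbf X_j$ contains the closed orbit, and hence cuts out one
of them. After renumbering, $X_j\cap U_e=\{z_j=0\}$.

By a \emph{chart} we mean a translate $U=aU_e$, $a\in G_0$, with the transported coordinates. The
charts cover $X$ by (3), and in each of them $X_j\cap U=\{z_j=0\}$. The group
$H=aP^uT_0a^{-1}\subset G_0$ preserves $U$, and its action has the form
\begin{equation}\label{eq:H}
h\cdot(p,z)=(h*p,\ \gamma_1(h)z_1,\dots,\gamma_r(h)z_r).
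\end{equation}
Here the unipotent factor fixes $z$ and acts simply transitively on $p$, while the torus acts on
$p$ by conjugation. The fundamental vector fields of the unipotent factor therefore span the
$\partial_{p_i}$ over $C^\infty(\R^s)$. Modulo these, the fields of the torus span the
$z_j\partial_{z_j}$, because the $d\gamma_j$ are linearly independent. Hence
\begin{equation}\label{eq:span}
\partial_{p_i},\ z_j\partial_{z_j}\ \in\ \sum_\nu C^\infty(\R^s)\,A_\nu^\sharp,
\qquad A^\sharp(y):=\frac{d}{d\tau}\Big|_{\tau=0}\exp(-\tau A)\cdot y,
\end{equation}
where $\{A_\nu\}$ is a basis of the Lie algebra of $H$.

Fix a chart, and consider the open set $\Omega=\{(g,y)\in G_0\times U: g^{-1}y\in U\}$. As $X_j$
is $G_0$-stable, the function $z_j(g^{-1}y)$ vanishes where $z_j(y)$ does. So there is a unique
$\chi_j\in C^\infty(\Omega)$ with $z_j(g^{-1}y)=\chi_j(g,y)\,z_j(y)$. It has no zeros, since
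\begin{equation}\label{eq:inverse}
\chi_j(g,y)\,\chi_j(g^{-1},g^{-1}y)=1
\end{equation}
for $z_j(y)\neq0$, and hence everywhere. Define $\psi:\Omega\to\R^n$ and $\Psi:\Omega\to\R^{2n}$ by
\[
\psi(g,y)=\big(p(g^{-1}y),\chi_1(g,y),\dots,\chi_r(g,y)\big),\qquad \Psi(g,y)=(y,\psi(g,y)).
\]
We write $w=(p',t)\in\R^s\times\R^r$ for the coordinates on the target of $\psi$, and put
$tz=(t_1z_1,\dots,t_rz_r)$. Thus $g^{-1}y=(p',tz)$ when $\psi(g,y)=(p',t)$. Elements of the Lie
algebra will be regarded as left-invariant vector fields in the variable $g$.

\begin{lemma}\label{lem:sub}
Each of the vector fields $\partial_{p'_i}$ and $t_j\partial_{t_j}$ on $\R^{2n}$ lifts under $\Psi$
to a field of the form $\sum_\nu a_\nu(p(g^{-1}y))\,A_\nu$ with $a_\nu\in C^\infty(\R^s)$. In
particular, $\Psi$ is a submersion.
\end{lemma}

\begin{proof}
Let $H$ act on the target of $\psi$ by \eqref{eq:H}. For $h\in H$ we have
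$p(h^{-1}g^{-1}y)=h^{-1}*p(g^{-1}y)$ and $\chi_j(gh,y)=\gamma_j(h)^{-1}\chi_j(g,y)$, that is,
\begin{equation}\label{eq:equiv}
\psi(gh,y)=h^{-1}\cdot\psi(g,y).
\end{equation}
So $A_\nu$ is a lift of $A_\nu^\sharp(w)$, and the first claim follows from \eqref{eq:span}. Since
$\chi_j\ne0$, the image of $d\Psi$ contains every $\partial_{w_i}$. As the first component of
$\Psi$ is the projection to $y$, the differential is onto.
\end{proof}

\section{Kernels of integral operators on wonderful varieties}\label{sec:kernel}

Let $E$ be a smooth real $G_0$-vector bundle of rank $d$ over $X$; we complexify it when $f$ is
complex-valued. Put $\pi(g)u(x)=g\cdot u(g^{-1}x)$ for sections $u$, and let $dg$ be a Haar measure
on the unimodular group $G_0$. Choose $\alpha,\beta\in\CT(U)$ with $\beta=1$ on $\supp\alpha$, and
a frame $e_1,\dots,e_d$ of $E$ near $\supp\beta$. Let $M(g,y)$ be the matrix whose $i$-th column
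lists the components of $\alpha\,\pi(g)(\beta e_i)$ at $y$. It is smooth on $G_0\times U$ and
supported in
\[
\Omega_\beta=\{(g,y): y\in\supp\beta,\ g^{-1}y\in\supp\beta\}\subset\Omega,
\]
a closed subset of $G_0\times X$. Identifying sections with column vectors, we have
\begin{equation}\label{eq:local}
\alpha\,\pi(f)(\beta u)(y)=\int_{G_0}f(g)\,M(g,y)\,u(g^{-1}y)\,dg .
\end{equation}

\begin{definition}
For $c\in L^1(\Omega)$, let $\Psi_*c$ be the push-forward of the measure $c\,dg\,dy$ to $\R^{2n}$.
The \emph{reduced kernel} of $\pi(f)$ is the matrix of finite measures $k_f=\Psi_*(fM)$. Thus
\begin{equation}\label{eq:push}
\int_{\R^{2n}}v\,k_f=\int_\Omega v(y,\psi(g,y))\,f(g)\,M(g,y)\,dg\,dy
\end{equation}
for all bounded Borel functions $v$.
\end{definition}

We identify an absolutely continuous measure on $\R^{2n}$ with its density.

\subsection{The compactly supported case}\label{sec:compact}

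If $f\in\CT(G_0)$, then $fM$ has compact support in $\Omega$. By Lemma \ref{lem:sub}, $\Psi$ is a
linear projection in suitable local coordinates, and there $\Psi_*$ integrates out the remaining
variables. With a partition of unity we conclude that $k_f$ has entries in $\CT(\R^{2n})$
depending continuously on $f$, and that
\begin{equation}\label{eq:supp}
\supp k_f\subset\Psi(\supp fM).
\end{equation}
Nothing more is needed in Section \ref{sec:traces} to construct the character as a distribution
and to evaluate it.

\subsection{The general case}

Let $|g|$ be the distance from $g$ to the identity in a left-invariant Riemannian metric on $G_0$,
so that $|g^{-1}|=|g|$. The Fr\'echet space $\Sch(G_0)$ consists of the smooth functions all of
whose right-invariant derivatives are $O(e^{-\kappa|g|})$ for every $\kappa$. Such functions are
integrable, since the volume of balls grows at most exponentially.

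Every $g$ is a product of at most $|g|+1$ elements of the closed unit ball, which is compact.
Hence \emph{a locally bounded submultiplicative function on $G_0$ is $O(e^{\kappa|g|})$ for some
$\kappa$}; compare \cite[2.A.2]{Wallach}. Applied to $\|\Ad(g)\|$, this shows that $\Sch(G_0)$ may
equally be defined with left-invariant derivatives.

By a derivative of a function of $(g,y)$ we now mean the result of applying finitely many
(possibly no) left-invariant fields and fields $\partial_{y_i}$. Call a smooth function on
$\Omega$ \emph{moderate} if each of its derivatives is $O(e^{\kappa|g|})$ on $\Omega_\beta$ for
some $\kappa$. The moderate functions form an algebra stable under derivatives.

\begin{lemma}\label{lem:growth}
The entries of $M$, the functions $u(g^{-1}y)$ with $u\in C^\infty(U)$, and the functions
$\chi_j$ and $1/\chi_j$ are moderate.
\end{lemma}

\begin{proof}
The operator norm of $\pi(g)$ on the Banach space $C^m(X,E)$ is locally bounded and
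submultiplicative. A left-invariant field $A$ turns $\pi(g)u$ into $\pi(g)\,d\pi(A)u$. So for
$u\in C^\infty(X,E)$, every left-invariant derivative of $g\mapsto\pi(g)u$ grows at most
exponentially in every $C^m$-norm. This proves the claim for $M$. Applied to the trivial line
bundle, it proves the claim for $u(g^{-1}y)$, because we may multiply $u$ by a function
$\eta\in\CT(U)$ equal to $1$ near $\supp\beta$.

The same bounds hold for $\varphi(g,y)=(\eta z_j)(g^{-1}y)$ on $G_0\times U$, uniformly for $y$ in
compact sets. This function vanishes for $z_j=0$, so near $\Omega_\beta$ we have
\[
\chi_j(g,y)=\int_0^1(\partial_{z_j}\varphi)(g,p,z_1,\dots,\tau z_j,\dots,z_r)\,d\tau .
\]
Hence $\chi_j$ is moderate. Finally, $(g,y)\mapsto(g^{-1},g^{-1}y)$ preserves $\Omega_\beta$, so
\eqref{eq:inverse} gives an exponential bound for $1/\chi_j$. The quotient rule bounds its
derivatives.
\end{proof}

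Let $\A$ be the space of smooth functions on $G_0\times U$, supported in $\Omega_\beta$, all of
whose derivatives are $O(e^{-\kappa|g|})$ for every $\kappa$. It is stable under derivatives and
under multiplication by moderate functions, and it contains the entries of $fM$ for
$f\in\Sch(G_0)$. The space $\Psi_*\A$ of finite measures on $\R^{2n}$ has two properties.

\smallskip
(a) \emph{It is stable under multiplication by polynomials and by $1/t_j$.} Indeed, the components
of $\Psi$ and the functions $1/\chi_j$ are moderate.

\smallskip
(b) \emph{It is stable under differentiation in the sense of distributions.} By Lemmas
\ref{lem:sub} and \ref{lem:growth}, each $\partial_{w_i}$ has a lift $V_i$ with moderate
coefficients. Then $\partial_{y_l}$ has one too, namely
$\partial_{y_l}-\sum_i(\partial_{y_l}\psi_i)V_i$. Let $\partial$ be a coordinate field on $\R^{2n}$,
and write its lift as $\sum b_\mu D_\mu$, where each $b_\mu$ is moderate and each $D_\mu$ is a
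left-invariant field or some $\partial_{y_l}$. The flows of the $D_\mu$ preserve $dg\,dy$. For
$c\in\A$ and $v\in\CT(\R^{2n})$, the functions $b_\mu c\,(v\circ\Psi)$ lie in $\A$, so we may
integrate by parts:
\[
-\int c\,(\partial v)\circ\Psi\,dg\,dy=\int \sum_\mu D_\mu(b_\mu c)\;(v\circ\Psi)\,dg\,dy .
\]
Thus $\partial\,\Psi_*c=\Psi_*\big(\sum_\mu D_\mu(b_\mu c)\big)\in\Psi_*\A$.

\smallskip
A finite measure has a bounded continuous Fourier transform. By (a) and (b), the Fourier transform
of an element of $\Psi_*\A$ is therefore a Schwartz function, and so
$\Psi_*\A\subset\Sch(\R^{2n})$. By (a), each element is divisible in this space by every power of
$t_j$. The map $f\mapsto k_f$ is continuous into the finite measures, and hence into the Schwartz
space by the closed graph theorem. We have proved the following.

\begin{theorem}\label{thm:kernel}
For $f\in\Sch(G_0)$, the entries of $k_f$ are Schwartz functions on $\R^{2n}$ which depend
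continuously on $f$. They vanish to infinite order on the hyperplanes $\{t_j=0\}$. \qed
\end{theorem}

It remains to compare $k_f$ with the objects of \cite{CPR}. Put $\one=(1,\dots,1)\in\R^r$. In
\eqref{eq:push}, let $v$ be a test function of $y$ times a component of $u(p',tz)$, or times an
exponential. Using \eqref{eq:local} and the continuity of both sides in $y$, we get
\begin{align}
\alpha\,\pi(f)(\beta u)(y)&=\int k_f(y,p',t)\,u(p',tz)\,dp'\,dt,
\qquad u\in\CT(\R^n)^d,\label{eq:kernel}\\
\int f(g)M(g,y)\,e^{i\langle\psi(g,y)-(p,\one),\,\xi\rangle}dg
&=\int k_f(y,w)\,e^{i\langle w-(p,\one),\,\xi\rangle}dw.\label{eq:symbol}
\end{align}
The left side of \eqref{eq:symbol} is $\alpha(y)$ times the matrix of auxiliary symbols
$\widetilde q_f(y,\xi)$ defined in \cite[Section 3.3]{CPR}, our $\beta$ being the function
$\bar\alpha$ there. Its inverse Fourier transform in $\xi$, denoted there by $\widetilde Q_f$,
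consequently satisfies
\begin{equation}\label{eq:dictionary}
\alpha(y)\,\widetilde Q_f(y,w)=k_f\big(y,(p,\one)-w\big).
\end{equation}

Although we shall not use it, we also deduce \cite[Theorem 3]{CPR}. The open orthants in $U$,
given by fixing the signs of the $z_j$, are $H$-orbits. So an open $G_0$-orbit $X_0$ meets $U$ in a
union of open orthants. Their closures, taken separately, are the charts of the manifold with
corners $\overline{X_0}$. An operator on such a chart is \emph{totally characteristic of order
$-\infty$} \cite{Melrose} if it has the form
\begin{equation}\label{eq:b}
u\longmapsto(2\pi)^{-n}\int e^{i\langle y,\xi\rangle}\,\widetilde q(y,\xi',z\xi'')\,\hat u(\xi)\,d\xi,
\qquad \xi=(\xi',\xi'')\in\R^s\times\R^r,
\end{equation}
with a symbol $\widetilde q$ of order $-\infty$ which is lacunary, that is,
$\int e^{i(1-\tau)\xi_j''}\,\widetilde q(y,\xi)\,d\xi''_j=0$ for $\tau<0$ and all $j$.

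\begin{corollary}\label{cor:b}
For $f\in\Sch(G_0)$, the operator induced by $\alpha\,\pi(f)\beta$ on any closed orthant is totally
characteristic of order $-\infty$.
\end{corollary}

\begin{proof}
For $y$ in an open orthant, $(p',tz)$ lies in the same orthant exactly when all $t_j>0$. So the
induced operator is given by \eqref{eq:kernel} with $k_f$ replaced by the function $k_f^+$ which
equals $k_f$ where all $t_j>0$ and is zero elsewhere. By Theorem \ref{thm:kernel}, $k_f^+$ is still
a Schwartz function. Let $\widetilde q$ be the right side of \eqref{eq:symbol} formed with $k_f^+$.
It is a Schwartz function of $(y,\xi)$. Fourier inversion for $u$ gives \eqref{eq:b}, and Fourier
inversion in $\xi_j''$ turns lacunarity into the vanishing of $k_f^+$ for $t_j=\tau<0$.
\end{proof}

\section{Regularized traces and fixed point formulae}\label{sec:traces}

\subsection{Regularized traces}

Fix finitely many charts $U_\rho$ covering $X$ and a partition of unity $\alpha_\rho\in\CT(U_\rho)$.
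Choose functions $\beta_\rho$ and frames as in Section \ref{sec:kernel}; frames exist because the
charts are contractible. Let $k_f^\rho$ be the resulting reduced kernels. As in \cite{CPR}, the
definitions below refer to these choices.

In the variables $(y,w)$, the diagonal $(p',tz)=(p,z)$ is the zero set of
\[
F(y,w)=\big(p-p',\ z_1(1-t_1),\dots,z_r(1-t_r)\big).
\]
It is a union of affine subspaces $\Delta_J$ indexed by the subsets $J\subset\{1,\dots,r\}$, where
we put
\[
\Delta_J=\{p'=p,\ \ z_j=0\ (j\in J),\ \ t_j=1\ (j\notin J)\},\qquad
m_J=\prod_{j\in J}(1-t_j)\prod_{j\notin J}z_j .
\]
The variable $p$ and the $r$ factors of $m_J$ are coordinates on $\Delta_J$, and we integrate with
respect to Lebesgue measure in them. For $f\in\Sch(G_0)$ and $\Re\zeta>-1$, set
\[
\Tr_\zeta^J\pi(f)=\sum_\rho\int_{\Delta_J}|m_J|^\zeta\,\tr k_f^\rho .
\]
For $J=\emptyset$, formula \eqref{eq:dictionary} gives
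\[
\Tr^\emptyset_\zeta\pi(f)
=\sum_\rho\int_{\R^n}|z_1\cdots z_r|^\zeta\,\alpha_\rho(y)\,\tr\widetilde Q_f^\rho(y,0)\,dy,
\]
which is the definition of $\Tr_\zeta\pi(f)$ in \cite[Proposition 4]{CPR}.

Recall the classical continuation of $|x|^\zeta$ \cite[Chapter I, Section 3]{GS}. For
$\varphi\in\Sch(\R)$ and $N\geq1$,
\begin{align*}
\int_\R|x|^\zeta\varphi\,dx={}&\int_{|x|>1}|x|^\zeta\varphi\,dx
+\int_{|x|\le1}|x|^\zeta\Big(\varphi(x)-\sum_{l<N}\frac{\varphi^{(l)}(0)}{l!}x^l\Big)dx\\
&+\sum_{l<N,\ l\text{ even}}\frac{2\,\varphi^{(l)}(0)}{l!\,(\zeta+l+1)},
\end{align*}
and both integrals on the right are holomorphic for $\Re\zeta>-N-1$. So $|x|^\zeta$ is a
meromorphic family of tempered distributions with poles at $-1,-3,\dots$. On $\Delta_J$, the
function $|m_J|^\zeta$ is the tensor product of $r$ such families with the constant function $1$
in $p$. It is thus again a meromorphic family of tempered distributions, with no other poles.
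Pairing its Laurent coefficients with $\sum_\rho\tr k_f^\rho$ and using Theorem \ref{thm:kernel},
we obtain the main theorem.

\begin{theorem}\label{thm:main}
For $f\in\Sch(G_0)$ and each $J$, the function $\Tr^J_\zeta\pi(f)$ extends meromorphically to
$\C$, with poles at most at $-1,-3,\dots$. Its values at all other points, and its constant Laurent
coefficient $\Theta^J_\pi(f)$ at $\zeta=-1$, are continuous linear forms on $\Sch(G_0)$. In
particular, the regularized trace
\[
\Theta_\pi(f)=\Tr_{reg}\pi(f):=\Theta_\pi^\emptyset(f)
\]
is defined for all $f\in\Sch(G_0)$, and $\Theta_\pi$ is a distribution on $G_0$. \qed
\end{theorem}

\begin{remark}
The case $J=\emptyset$ contains Proposition 4 and Theorem 4 of \cite{CPR}. The spherical roots
enter $\Theta_\pi$ through the map $\psi$, by \eqref{eq:H} and \eqref{eq:equiv}.
\end{remark}

\subsection{Fixed point formulae}

A fixed point $x$ of $\Phi_g$ is \emph{simple} if $\det(1-d\Phi_g(x))\ne0$, and we then put
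\[
\omega(g,x)=\frac{\tr(g:E_x\to E_x)}{|\det(1-d\Phi_g(x))|}.
\]
Since $X$ is compact, the set $G_0(X)$ of elements with only simple fixed points is open. By the
implicit function theorem, $\F=\{(g,x)\in G_0(X)\times X: gx=x\}$ projects to $G_0(X)$ by a proper
local diffeomorphism. Let $X^J$ be the set of points which lie in $X_j$ exactly for $j\in J$. Thus
$X^\emptyset$ is the union of the open $G_0$-orbits.

Let $(g,y)\in\F$ with $y$ in a chart. The function $z_j-z_j\circ\Phi_g=z_j\,(1-\chi_j(g,\cdot))$
vanishes at $y$. Its differential there is a row of $1-d\Phi_g(y)$, and so is not zero. Hence
\begin{equation}\label{eq:one}
\text{for each $j$, exactly one of the numbers $z_j(y)$ and $1-\chi_j(g,y)$ is zero.}
\end{equation}
It follows that the set $J$ with $x\in X^J$ is a locally constant function of $(g,x)\in\F$. In
particular,
\[
\theta^J(g)=\sum_{x\in\Fix(X^J,g)}\omega(g,x)
\]
is a smooth function on $G_0(X)$. We shall use the following form of the change of variables
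formula, in which $\delta_\eps$ is $(2\eps)^{-n}$ times the indicator function of $[-\eps,\eps]^n$.

\begin{lemma}\label{lem:delta}
Let $Y$ be a manifold with a smooth positive measure $da$, let $W\subset Y\times\R^n$ be open, let
$R:W\to\R^n$ be smooth, and let $c\in C_c(W)$. If $\det\partial_xR(a,x)\ne0$ at all zeros of $R$ in
$\supp c$, then, the sum being taken over these zeros,
\[
\lim_{\eps\to0}\int_W c\;\delta_\eps(R)\,dx\,da
=\int_Y\ \sum_{x:\,R(a,x)=0}\frac{c(a,x)}{|\det\partial_xR(a,x)|}\,da .
\]
\end{lemma}

\begin{proof}
After a finite partition of unity, either $R$ has no zero in $\supp c$, or
$(a,x)\mapsto(a,R(a,x))$ is a diffeomorphism near $\supp c$. In the first case both sides vanish.
In the second, substituting $x'=R(a,x)$ reduces the claim to
$\iint c'(a,x')\delta_\eps(x')\,dx'\,da\to\int c'(a,0)\,da$ for a continuous function $c'$ of
compact support.
\end{proof}

\begin{theorem}\label{thm:fix}
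Let $f\in\CT(G_0(X))$. Then each $\Tr^J_\zeta\pi(f)$ is an entire function of $\zeta$, and
\[
\Theta^J_\pi(f)=\int_{G_0(X)}f(g)\,\theta^J(g)\,dg .
\]
Moreover, if $z_j^\rho$ denotes the coordinate $z_j$ of $U_\rho$, then for all $\zeta\in\C$
\begin{equation}\label{eq:zeta}
\Tr_\zeta\pi(f)=\int_{G_0(X)}f(g)\sum_{x\in\Fix(X^\emptyset,g)}\omega(g,x)
\sum_\rho\alpha_\rho(x)\,|z_1^\rho(x)\cdots z^\rho_r(x)|^{\zeta+1}\,dg .
\end{equation}
\end{theorem}

For $\Re\zeta>-1$ the sum in \eqref{eq:zeta} may be extended over $\Fix(X,g)$, since the added
terms are zero. In that form the formula is \cite[Theorem 5]{CPR}.

\begin{proof}
We work in one chart and omit $\rho$. Since $F(\Psi(g,y))=y-g^{-1}y$, formula \eqref{eq:push}
gives, for every bounded continuous function $b$ on $U$,
\[
\int_{\R^{2n}} b(y)\,\delta_\eps(F(y,w))\,\tr k_f(y,w)\,dy\,dw
=\int_\Omega b(y)\,\delta_\eps(y-g^{-1}y)\,f(g)\tr M(g,y)\,dy\,dg .
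\]
We let $\eps\to0$ on both sides. On the right, Lemma \ref{lem:delta} applies with $Y=G_0$, and at a
fixed point we have $\tr M(g,y)=\alpha(y)\tr(g:E_y\to E_y)$.

On the left, \eqref{eq:supp} and \eqref{eq:one} show that each zero of $F$ in $\supp k_f$ lies in
exactly one of the open sets $W_J=\{m_J\neq0\}$. In particular, $m_J$ has no zero on the compact
set $\Delta_J\cap\supp k_f$, as $m_{J'}$ vanishes on $\Delta_J$ for $J'\ne J$. Therefore
$\Tr_\zeta^J\pi(f)$ is entire and is given by its defining integral for all $\zeta$. Within $W_J$,
the zero set of $F$ is $\Delta_J$. The Jacobian of $F$ with respect to the $n$ variables $p'$,
$(z_j)_{j\in J}$, $(t_j)_{j\notin J}$ is $\pm m_J$. So we can apply Lemma \ref{lem:delta} in each
$W_J$, after a partition of unity on $\supp k_f$ subordinate to the $W_J$ and to $\{F\ne0\}$. The
result is
\[
\sum_J\int_{\Delta_J}b(y)\,\frac{\tr k_f}{|m_J|}
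=\int_{G_0(X)}f(g)\sum_{x\in\Fix(X,g)}\alpha(x)\,b(x)\,\omega(g,x)\,dg .
\]
As $b$ is arbitrary, this is an equality of finite measures on $U$. The term with index $J$ on the
left is carried by a compact subset of $X^J\cap U$. So is the contribution of $\Fix(X^J,g)$ on the
right, because $J$ is locally constant on $\F$. Restricting the measures to $X^J$, we get
\[
\int_{\Delta_J}b(y)\,\frac{\tr k_f}{|m_J|}
=\int_{G_0(X)}f(g)\sum_{x\in\Fix(X^J,g)}\alpha(x)\,b(x)\,\omega(g,x)\,dg
\]
for every continuous $b$ on $X^J\cap U$. Take $b=1$, or take $J=\emptyset$ and
$b=|z_1\cdots z_r|^{\zeta+1}$. Summing over the charts gives the two formulae.
\end{proof}

Since $\sum_J\theta^J(g)=\Tr^\flat\pi(g)$, Theorems \ref{thm:main} and \ref{thm:fix} imply the
following.

\begin{corollary}\label{cor:fix}
On $G_0(X)$, the character $\Theta_\pi$ is the smooth function
\[
g\longmapsto\sum_{x\in\Fix(X^\emptyset,g)}\frac{\tr(g:E_x\to E_x)}{|\det(1-d\Phi_g(x))|}.
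\]
The sum $\Theta_\pi^\flat=\sum_J\Theta^J_\pi$ is a distribution on $G_0$, continuous on
$\Sch(G_0)$, and
\[
\Theta^\flat_\pi(f)=\int_{G_0(X)}f(g)\,\Tr^\flat\pi(g)\,dg,\qquad f\in\CT(G_0(X)).
\]
On $G_0(X)$, both distributions are invariant under conjugation and independent of all
choices. \qed
\end{corollary}

\begin{remark}\label{rem:example}
In \cite[Corollary 2]{CPR} the last formula is asserted for $\Theta_\pi$ itself. It is obtained by
putting $\zeta=-1$ in the version of \eqref{eq:zeta} with the sum over all of $\Fix(X,g)$. At a
fixed point on a divisor, however, $|z_1\cdots z_r|^{\zeta+1}$ vanishes identically for
$\Re\zeta>-1$, so its continuation to $\zeta=-1$ is $0$ and not $1$.

The two distributions do differ. Let $\mathbf G$ be the special orthogonal group of the split form
$x_0x_2-x_1^2$, acting on $\mathbf X=\mathbb P^2$. This is a strict wonderful variety of rank one
whose boundary is the conic $x_0x_2=x_1^2$, and $X=\mathbb{RP}^2$ \cite[Example 2]{ACF}. Let $E$ be
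the trivial line bundle and $g=\operatorname{diag}(2,1,\frac12)\in G_0$. The fixed points of $g$
are $[0:1:0]$, which lies in an open orbit, and $[1:0:0]$ and $[0:0:1]$, which lie on the conic.
The eigenvalues of $d\Phi_g$ at these points are $(\frac12,2)$, $(2,4)$ and $(\frac14,\frac12)$.
So $g\in G_0(X)$, and the values of $\omega$ are $2$, $\frac13$ and $\frac83$. Thus the smooth
function representing $\Theta_\pi$ near $g$ takes the value $2$ at $g$, whereas
$\Tr^\flat\pi(g)=5$.
\end{remark}

\end{document}
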